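# Optimal spanning trees with few long branches, and a dichotomy for Free-Flood-It

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meeks and Scott proved that the number of moves needed to flood a coloured graph is attained on one of its spanning trees. We show that, once monochromatic components are contracted, this tree can be chosen to lie within bounded distance of a subtree with boundedly many leaves. The bounds depend only on the number of colours and on the largest spider that is an induced minor of the graph. When these two parameters are fixed, we also compute the optimum in polynomial time. For every $c\ge3$, this determines the complexity of $c$-Free-Flood-It on every class closed under induced minors.

## 1. Introduction

Let $G$ be a connected graph with a colouring $\omega$ from a set $C$ of $c$ colours. A move recolours one monochromatic component. Write $m(G,\omega,d)$ for the least number of moves that give every vertex colour $d$. The problem $c$-Free-Flood-It asks for $\min_d m(G,\omega,d)$.

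### Previous results

The main theorem of Meeks and Scott [1] is
$$m(G,\omega,d)=\min\{m(T,\omega,d):T\text{ a spanning tree of }G\}.\tag{1}$$
It says nothing about the shape of an optimal tree. For $2\times n$ boards they showed that caterpillars suffice [2]. I know of no general restriction of this kind.

Free-Flood-It is polynomial, with any number of colours, on:

- graphs with polynomially many connected subgraphs [1];
- co-gem-free graphs [3];
- $(P_5,\text{bull},\text{gem})$-free graphs [4].

For fixed $c$ it is polynomial on $2\times n$ boards [2], interval and split graphs [5], and graphs of bounded modular-width [6]. For $c=3$ it is polynomial on grids of fixed height [7]. Fukui et al. [5] raised the possibility of an extension to cocomparability graphs. The version with a fixed pivot is polynomial on AT-free graphs [8].

On the other hand, for every $c\ge3$ the problem is NP-hard on trees with only one vertex of degree greater than two ([9, 10]; see also [6, §1]).

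### New results

The *spider* $S_t$ consists of $t$ paths of length $t$ with a common end. A graph is *$t$-slim* if $S_t$ is not an induced minor of it, that is, cannot be obtained by deleting vertices and contracting edges. Every graph is $t$-slim for some $t$.

A *$(k,r)$-tree* is a tree in which every vertex is within distance $r$ of one subtree with at most $k$ leaves. Thus caterpillars are the $(2,1)$-trees.

**Theorem 1.** For all $c$ and $t\ge2$ there are $k$ and $r$ with the following property. If $G$ is connected and $t$-slim, and $\omega$ is a proper colouring from a set $C$ of $c$ colours, then for every $d\in C$,
$$m(G,\omega,d)=\min\{m(T,\omega,d):T\text{ a spanning }(k,r)\text{-tree of }G\}.$$

Contracting monochromatic components preserves both the game and $t$-slimness. So for an arbitrary colouring, the minimum in (1) is attained by a tree that becomes a $(k,r)$-tree when its monochromatic edges are contracted.

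**Theorem 2.** For fixed $c$ and $t$, the value $m(G,\omega,d)$ can be computed in polynomial time for every connected $t$-slim graph and every colouring with $c$ colours.

**Corollary 3.** Let $c\ge3$, and let $\mathcal G$ be a class closed under induced minors, for example any minor-closed class.

- If $\mathcal G$ omits some spider, then Theorem 1 holds throughout $\mathcal G$ with one pair $(k,r)$, and $c$-Free-Flood-It is polynomial on $\mathcal G$.
- Otherwise no pair $(k,r)$ works, and $c$-Free-Flood-It is NP-hard on $\mathcal G$.

*Proof.* The first case is Theorems 1 and 2. In the second, $S_t$ is not a $(k,r)$-tree for large $t$. Also $\mathcal G$ contains every subdivided star, so the hardness result above applies. ∎

A set $Z$ is *asteroidal* if, for each $z\in Z$, the set $Z-z$ lies in one component of $G-N[z]$. An induced-minor model of $S_t$ yields an asteroidal set of size $t$: take one vertex from the branch set of each leaf. The theorems therefore apply to all graphs of bounded asteroidal number. These include AT-free graphs, and hence cocomparability graphs, interval graphs and $2\times n$ boards.

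Our constants are large, and we do not optimise them. The bound on the number of colours is needed in both theorems (Section 6). Theorem 2 does not subsume the algorithms for unboundedly many colours, or the grid algorithm of [7].

Apart from the hardness results and the inequality "$\le$" in (1), we use only the following result of [1]. If $X$, $Y$ and $X\cup Y$ are connected vertex sets, then
$$m(G[X\cup Y],\omega,d)\le m(G[X],\omega,d)+m(G[Y],\omega,d).\tag{2}$$

The schedules below are a time-reversed form of the painting plans of Rosenke and Scheibner [3], normalised essentially as by Zhou [7]. Comparing words by their short subsequences goes back to Simon [11]. Indexing a dynamic programme by components of separators is in the spirit of [12].

## 2. Preliminaries

In Sections 2–5, $G=(V,E)$ is connected and $t$-slim, $t\ge2$, and $\omega$ is proper. Unless stated otherwise, *bounded* means bounded in terms of $c$ and $t$.

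Let $N^\rho[X]$ be the set of vertices within distance $\rho$ of $X$. Put $N[X]=N^1[X]$ and $N(X)=N[X]\setminus X$. Two sets *touch* if they intersect or are joined by an edge.

A *leg* of a connected set $X$ is an induced path $v_1\dots v_t$ in $G-X$ such that $v_1$, and no other $v_i$, has a neighbour in $X$.

**Lemma 4.** Let $X$ be connected.

(a) $X$ does not have $t$ pairwise non-touching legs.

(b) Among pairwise non-touching connected sets $Z$ that touch $X$, fewer than $t$ contain a vertex at distance at least $t$ from $X$ in $G[X\cup Z]$. In particular, fewer than $t$ of them are not contained in $N^t[X]$.

*Proof.* In (a), contracting $X$ would give an induced $S_t$. In (b), a shortest path from $X$ to such a vertex supplies a leg inside $Z$. ∎

### Schedules

A *schedule* of a connected set $X$ is an ordered partition $B_1,\dots,B_M$ of $X$ into nonempty monochromatic *blocks*, such that each $B_i$ lies in one component of $G[B_1\cup\dots\cup B_i]$. That component is the *territory* of $B_i$, and its *colour* is the colour of $B_i$. Let $\mu(X)$ be the least length of a schedule, and put $\mu(\emptyset)=0$.

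Each territory is a union of blocks, and any two territories are nested or non-touching. Every component of $G[B_1\cup\dots\cup B_i]$ is the territory of the last block that meets it. Hence deleting from a territory its own block leaves components that are territories. We call them its *children*.

**Lemma 5.** In any connected coloured graph, $m(G,\omega,d)=\mu(V)-1$ if some shortest schedule ends with colour $d$. Otherwise $m(G,\omega,d)=\mu(V)$.

*Proof.* A territory of colour $b$ containing $M$ blocks can be flooded with $b$, as a graph on its own, in $M-1$ moves. Indeed, by induction a child containing $M'$ blocks can be flooded with $b$ in $M'$ moves. The vertices of the territory's own block cost nothing, and (2) combines these bounds.

Conversely, suppose $q$ moves flood $G$ with $d$. Let $X_i$ be the set recoloured by move $i$, and let $X_{q+1}=V$. The nonempty sets $X_i\setminus\bigcup_{j<i}X_j$ form a schedule of length at most $q+1$. If its length is $q+1$, it ends with colour $d$.

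The lemma follows, since changing the final colour costs one move. ∎

It therefore suffices to treat colours $d$ that end a shortest schedule. An optimal tree for such a colour is also optimal for every colour that ends no shortest schedule.

Fix such a $d$. Let $\tau(v)$ be the index of the block containing $v$. **Fix a shortest schedule of $V$ ending with $d$ that minimises $\sum_v\tau(v)$.** From now on, blocks and territories refer to this schedule.

Let $A(v)$ be the territory of the block of $v$. It is the smallest territory containing $v$. Since $\omega$ is proper, we can direct each edge towards its end with larger $\tau$. A *source* is a vertex with no in-neighbour. We use four facts.

**(F1)** Every edge leaving a territory points outwards, and $u\to v$ implies $A(u)\subsetneq A(v)$. The sources are exactly the singleton territories. Every $v$ is reached from a source by a directed path, and that path lies in $A(v)$.

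These statements follow directly from the definitions.

**(F2)** No vertex of $N(A)$ has the colour of the territory $A$.

Otherwise we could move that vertex into the block of $A$, reducing either the length of the schedule or $\sum_v\tau(v)$.

**(F3)** A connected set $X$ contains at most $\mu(X)$ blocks. Hence a territory $A$ contains exactly $\mu(A)$ blocks.

Otherwise a shortest schedule of $X$, followed by the nonempty sets $B_i\setminus X$, would be a shorter schedule of $V$.

**(F4)** For connected $X$ we have $\mu(N^\rho[X])\le\mu(X)+c\rho$. Hence a ball $N^\rho[v]$ contains at most $c\rho+1$ sources.

For the inequality, append the distance layers one colour at a time. Then apply (F3).

### Words

The *word* of a walk $x_0x_1\dots x_\ell$ is $\omega(x_1)\cdots\omega(x_\ell)$. Write $u\preceq w$ if $u$ is a subsequence of $w$.

For a territory $A$, let $w(A)$ list the colours of the territories strictly containing $A$, from smallest to largest. Put
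$$\theta(A)=\{u:u\preceq w(A),\ |u|\le t\}.$$
If $A'\subseteq A$, then $\theta(A')\supseteq\theta(A)$.

Now suppose each vertex $y$ of a set $Y$ is given a word $w_y$. A walk is *admissible* if it starts at some $y\in Y$, has length at most $t$, and has word $\preceq w_y$. Call $y$ *critical* if there is a target set $Z_y$ such that

- some admissible walk $Q_y$ ends in $Z_y$, and
- every admissible walk ending in $Z_y$ starts at $y$ and has length exactly $t$.

**Lemma 6.** Among any $tc^{t+1}$ critical vertices, there are $t$ whose walks $Q_y$ are pairwise non-touching induced paths.

*Proof.* Each $Q_y$ is an induced path, since a shortcut would be admissible. Choose $t$ of these paths with the same sequence of $t+1$ colours.

Suppose vertex $i$ of $Q_y$ equals or is adjacent to vertex $j$ of $Q_{y'}$, where $y\neq y'$ and $i\le j$. If $i=j$, the two vertices are equal, because $\omega$ is proper. So in every case, switching from $Q_y$ to $Q_{y'}$ there gives a walk whose word is a subsequence of the word of $Q_y$. This is an admissible walk from $y$ to $Z_{y'}$, a contradiction. ∎

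### Coherence

A nonempty set $X$ is *coherent* if its intersection with each territory is connected or empty. The fixed schedule then restricts to a schedule of $X$. A subtree of $G$ is *coherent* if each territory induces in it a subtree or the empty graph.

**Lemma 7.** If $X$ is coherent, then any set of arcs of $G[X]$ with distinct heads extends to a coherent spanning tree of $G[X]$.

*Proof.* Process the territories from small to large. At $A$, take the trees already built in its children, and add the prescribed arcs with heads in the block of $A$. The result is a forest, since those heads have degree one. Extend it to a spanning tree of $G[X\cap A]$. ∎

## 3. Territories with two ends

Let $D$ be a territory, and let $p,p'\in N(D)$ be distinct. A *link* is a connected set $L\subseteq D$ with $p,p'\in N(L)$. Put $h=c(t+4)$.

**Lemma 8.** Suppose that every link $L$ satisfies:

- **(T1)** $\mu(L)\ge\mu(D)$;
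- **(T2)** $L\cup\{p,p'\}$ has no leg inside $D$.

Then $G[D]$ contains a coherent path, from a neighbour of $p$ to a neighbour of $p'$, from which every vertex of $D$ is reached by a directed path of length at most $2h+t$.

*Proof.* Work in $G[D\cup\{p,p'\}]$ without the edge $pp'$, and consider only territories contained in $D$. Both $p$ and $p'$ are sinks.

A *crossing* is a $p$–$p'$ walk with interior in $D$ whose positions in each territory are consecutive. A coherent spanning tree of $D$ supplies one.

The interior of a crossing is a coherent link, so by (T1) and (F3) it meets every block of $D$. In particular, each source of $D$ occurs on it exactly once. Shortcutting a crossing, at a chord or a repeated vertex, gives another crossing. Hence **no shortcut skips a source**.

*Step 1: rerouting.* Fix a crossing. If both of its edges at an interior position $v$ point away from $v$, then it meets $A(v)$ only in $v$. Since $A(v)$ contains a source, $v$ is a source. The crossing thus splits into *sections*, which are directed paths from sources to *peaks*. Sources and peaks alternate, and the first and last peaks are $p$ and $p'$.

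Let $Q$ be a directed path from a source $s$ to a position $x$ of a crossing. Replacing the part between $s$ and $x$ by $Q$, suitably oriented, gives a crossing. To see this, consider a territory $A$.

- If $x\in A$, then $A$ contains $Q$, and hence also the replaced part.
- If $A$ meets $Q$ but misses $x$, then it meets both $Q$ and the replaced part in segments starting at $s$.
- If $A$ misses $Q$, then its positions are all kept or all removed.

It follows that no source lies strictly between $s$ and $x$.

For a section from $s$ to $z$, let the *interval* $I(s,z)$ be the set of vertices on directed $s$–$z$ paths. Its vertices other than $s$ and $z$ are *inner*. By the above, we may reroute all sections independently within their intervals. We claim:

(i) An inner vertex $x$ of $I(s,z)$ is reached from no source other than $s$.

(ii) The union $U$ of all intervals is closed under taking in-neighbours.

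(iii) An inner vertex $x$ of $I(s,z)$ touches no vertex $x'\notin\{s,z\}$ of another interval.

For (i), route the crossing through $x$. The only other candidate is the source $s'$ on the far side of $z$. But then $A(x)$ would contain $s$ and $s'$ and not $z$, which is impossible for a crossing.

For (ii), let $y\to x\in U$, and take a source that reaches $y$. If $x$ is inner, (i) puts $y$ in the interval of $x$. If $x$ is a peak, that source is next to $x$ in the alternation, so again $y\in U$.

For (iii), route the two sections through $x$ and $x'$. No source lies strictly between them, so $x'$ lies on the section from $s'$ to $z$. Whichever of $x,x'$ has larger $\tau$ is then an inner vertex reached from both $s$ and $s'$, contrary to (i).

Peaks are distinct, since no shortcut skips a source. Together with (iii), this shows that every rerouted crossing is a path.

*Step 2: levels.* Fix $I=I(s,z)$. For $x\in I$, let the *level* $\lambda(x)$ be the number of territories containing $s$ but not $x$. We claim that every arc $x\to y$ within $I$ satisfies
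$$1\le\lambda(y)-\lambda(x)\le c.\tag{3}$$

The difference counts the territories containing $x$ but not $y$, and $A(x)$ is one of them. Suppose two of them, $A'\subsetneq A''$, have the same colour. Route the crossing through $xy$, and restrict the schedule to its interior $L$. Now postpone the block of $A'$ by merging it into the block of $A''$.

Only blocks with territories $A'\subsetneq A\subsetneq A''$ could be harmed. For such an $A$, both $L\cap A'$ and $L\cap A$ are subpaths that end at the edge $xy$. Hence $L\cap(A\setminus A')$ is connected, and it still joins up the block of $A$. We obtain a schedule of $L$ shorter than $\mu(D)$, contrary to (T1). This proves (3).

*Step 3: choosing each section.* Let
$$\Lambda_j=\{x\in I:jh\le\lambda(x)<jh+c\}.$$
By (3), every vertex of $I$ of level at least $jh$ is reached from $\Lambda_j$. We claim that if $(j+1)h\le\lambda(z)$, then a single vertex $y_j\in\Lambda_j$ reaches all of $\Lambda_{j+1}$.

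Take a minimal subset of $\Lambda_j$ that reaches all of $\Lambda_{j+1}$, and suppose it has two members. Each reaches a vertex of $\Lambda_{j+1}$ that the other does not. The corresponding directed paths $Q,Q'$ therefore do not touch.

Route the crossing through $Q$. By (3) and (iii), no vertex of $Q'$ with level in $[jh+2c,\,(j+1)h-c]$ touches this crossing. Let $v$ be the last such vertex, so that $\lambda(v)>(j+1)h-2c$.

Follow a directed path from $s$ to the start of $Q'$, and then follow $Q'$ to $v$. Let $u$ be the last vertex on this path that touches the crossing. Then $u$ is not on the crossing, and $\lambda(u)<jh+2c$. Thus $\lambda(v)-\lambda(u)>ct$.

By (3), a shortest $u$–$v$ path among the vertices of this last stretch has more than $t$ edges. Its first $t$ vertices form a leg of the crossing, contrary to (T2). This proves the claim.

Choose the section in $I$ to pass through $y_0,y_1,\dots$. A vertex with level in $[jh,(j+1)h)$ is reached from $y_{j-1}$, or from $s$ if $j=0$. By (3), this takes fewer than $2h$ steps. Do this in every interval.

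*Step 4: the remaining vertices.* Let $v\in D\setminus U$. Since $U$ contains all sources of $D$, there is a shortest directed path $v_0\dots v_\ell=v$ from $U$ to $v$. It is induced, and no $v_i$ with $i\ge2$ has an in-neighbour in $U$. By (ii), no such $v_i$ has an out-neighbour in $U$ either. As $U\setminus\{p,p'\}$ is a link, (T2) gives $\ell<t$.

The interior of the chosen crossing is therefore the required path. ∎

## 4. Proof of Theorem 1

Say that $x$ *$\rho$-covers* $v$ if some $x$–$v$ walk of length at most $\rho$ has word $\preceq w(A(x))$. A set covers whatever its members cover. By (F1),
$$\text{if }x'\to x\text{ and }x\ \rho\text{-covers }v,\text{ then }x'\ (\rho+1)\text{-covers }v.\tag{4}$$
Put $r_0=2h+2t$.

**Lemma 9.** Let $A$ be a territory and $W\subseteq A$. There is a coherent tree $K$ in $G[A]$ that contains $W$ and $r_0$-covers every vertex that $A$ $t$-covers. Its number of leaves is bounded in terms of $c$, $t$ and $|W|$.

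*Proof.* In this proof, bounds may depend on $|W|$. Singleton territories are trivial. For the others, we use induction on the number of words of length at most $t$ missing from $\theta(A)$. This number is bounded.

Consider the territories $D\subsetneq A$ that are singletons or have $\theta(D)\ne\theta(A)$. Call the maximal ones *pieces*. The lemma holds for each piece, trivially or by induction. The pieces are pairwise non-touching and contain all sources in $A$.

Choose a minimal coherent set $X\subseteq A$ that contains $W$ and all pieces, and $t$-covers everything that $A$ does. In particular $A\subseteq N^t[X]$. Let $R$ be the part of $X$ outside the pieces. If $R=\emptyset$, then $X$ is a single piece and we are done. So assume $R\neq\emptyset$. Every piece then has a neighbour in $R$.

For a coherent spanning tree $T$ of $G[X]$, let $T^*$ be the tree obtained by contracting each piece. Claims 1 and 2 hold for every such $T$.

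**Claim 1.** Fewer than $tc^{t+1}$ leaves of $T^*$ lie in $R\setminus W$.

Let $y$ be such a leaf. Then $X-y$ is coherent, so some vertex $v$ is $t$-covered by $y$ and by no other member of $X$. The tree $T[X\cap A(y)]$ contains a source, and $y$ is not a source. So the neighbour of $y$ in $T$ is an in-neighbour. By (4), $y$ does not $(t-1)$-cover $v$.

Thus $y$ is critical for $Y=X$, with words $w_x=w(A(x))$ and target $\{v\}$. The word of its walk $yv_1\dots v_t$ lies in $\theta(A(y))=\theta(A)$, so it is $\preceq w_x$ for every $x\in X$. Hence no $v_i$ lies in $X$, and no $v_i$ with $i\ge2$ has a neighbour in $X$, since either would give a shorter admissible walk. So $v_1\dots v_t$ is a leg of $X$. Lemmas 6 and 4(a) prove the claim.

Call a piece *two-ended* if it has exactly two neighbours in $R$, and define its links using these two neighbours. Call a piece *reducible* if it is a leaf of $T^*$, or is two-ended and violates (T1).

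**Claim 2.** At most $t+2ct$ pieces are reducible.

Suppose there are $q$. Delete from $X$ those that are leaves, and replace each of the others by a link of smaller $\mu$. The resulting set is connected. By Lemma 4(b), fewer than $t$ changed pieces contain a vertex at distance more than $t$ from it. Undo the changes to those pieces, and call the result $X'$. Then $A\subseteq N^{2t}[X']$.

If a territory is not contained in a piece, its intersection with $X'$ is still connected or empty. This is because we only deleted leaves of $T^*$ and replaced pieces by connected sets with the same neighbours in $R$.

We may therefore schedule $X'$ as follows: first use a shortest schedule for what remains of each piece, then take the blocks restricted to $R$ in their original order. By (F3), this gives $\mu(X')\le\mu(A)-q+t$. Now (F3) and (F4) give
$$\mu(A)\le\mu(N^{2t}[X'])\le\mu(A)-q+t+2ct,$$
which proves the claim.

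By Claims 1 and 2, every $T^*$ has boundedly many leaves.

**Claim 3.** Boundedly many pieces are not two-ended.

A piece with one neighbour in $R$ is a leaf of $T^*$. For each piece with at least three neighbours in $R$, select three of them. By Lemma 4(b) and (F4), a vertex is adjacent to at most $t+ct+1$ pieces, since each piece contains a source. So we can greedily choose a fixed positive fraction of these pieces whose triples are disjoint.

For each chosen piece, prescribe an arc from it to each vertex of its triple. By Lemma 7, some $T$ contains all these arcs. Every chosen piece has degree at least three in $T^*$, so there are no more chosen pieces than leaves of $T^*$. This proves the claim.

**Claim 4.** Fewer than $t$ two-ended pieces violate (T2).

Otherwise replace $t$ of them in $X$ by the offending links. The resulting connected set has $t$ pairwise non-touching legs, contrary to Lemma 4(a).

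Now fix $T$. Call a piece *regular* if it is two-ended, has degree two in $T^*$, satisfies (T1) and (T2), and misses $W$. By the claims, boundedly many pieces are irregular. Build $K$ from $T$ as follows.

- Replace each regular piece by the path from Lemma 8, joined to the same two vertices of $R$.
- For each irregular piece $D$, let $W_D$ consist of $W\cap D$ and the ends in $D$ of the edges of $T$ leaving $D$. This set has bounded size, since $T^*$ has bounded degree. Replace $T[D]$ by the tree that the present lemma gives for $(D,W_D)$.

The tree $K$ contains $W$. It is coherent, because it is coherent inside each piece and still contracts to $T^*$. Each of its leaves is a leaf of $T^*$ or of a tree inserted in an irregular piece, so there are boundedly many.

Finally, suppose $x\in X$ $t$-covers $v$. If $x\in R$, then $x\in K$. If $x$ is in an irregular piece, then the inserted tree $r_0$-covers $v$. If $x$ is in a regular piece, then $K$ $r_0$-covers $v$ by Lemma 8 and (4). ∎

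**Proof of Theorem 1.** Apply Lemma 9 with $A=V$ and $W=\emptyset$. We obtain a coherent tree $K$, with at most $k=k(c,t)$ leaves, that $r_0$-covers $V$. It remains to attach the other vertices consistently.

*Mark* a territory $A$ of colour $b$ if the word $b\,w(A)$ has a subsequence of length at most $r_0$ that $w(A)$ lacks. A chain of nested territories contains at most $r=c+c^2+\dots+c^{r_0}$ marked ones.

The subsequences of $bw$ of length at most $r_0$ are determined by $b$ and those of $w$. So, by induction from $V$ downwards, deleting from $w(A)$ the letters of unmarked territories loses no subsequence of length at most $r_0$.

Hence for each $v\notin K$ there are a walk $x_0\dots x_\ell=v$ with $x_0\in K$, and a chain
$$A(x_0)=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_\ell,$$
such that each $A_i$ with $i\ge1$ is marked and has colour $\omega(x_i)$. For any such walk and chain, of any length, (F2) gives $x_i\in A_i$. So the possible territories $A_\ell$ all contain $v$ and are nested. Let $\psi(v)$ be the smallest, and let the *parent* of $v$ be the vertex $x_{\ell-1}$ of a corresponding walk. For $x\in K$, put $\psi(x)=A(x)$.

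If $x$ is the parent of $v$, then $\psi(x)\subseteq A_{\ell-1}\subsetneq\psi(v)$. So following parents reaches $K$ in at most $r$ steps. Thus $K$ and the parent edges form a spanning $(k,r)$-tree $T$.

For a territory $A$, the set $\{v:\psi(v)\subseteq A\}$ is closed under taking parents and meets $K$ in $V(K)\cap A$. It is therefore connected in $T$, or empty. Assigning each $v$ to the block of $\psi(v)$ thus gives a schedule of $T$. No block becomes empty, since otherwise $G$ would have a shorter schedule.

This is a shortest schedule of $T$, and it ends with $d$. Lemma 5 gives $m(T,\omega,d)=\mu(V)-1=m(G,\omega,d)$. By (1), no spanning tree does better. ∎

## 5. Proof of Theorem 2

Contract monochromatic components, so that $\omega$ is proper. The fixed schedule is used only in the analysis.

For a set $X$ and a colour $b$, put
$$X\cdot b=X\cup\{v\in N(X):\omega(v)=b\}.$$
Define $X\cdot u$ for a word $u$ by iteration. It is the set of ends of walks from $X$ whose word is $\preceq u$. For a set $\theta$ of words, put $X\cdot\theta=\bigcup_{u\in\theta}X\cdot u$. Since $\omega$ is proper, $X\cdot bb=X\cdot b$.

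### Stages

Let $A$ be a non-singleton territory of colour $b$. We build it up starting from any one child. Given the current set $E_0\neq A$, let $E_1,\dots,E_q$ be the children outside $E_0$ that touch $E_0\cdot b$, and pass to
$$E=(E_0\cdot b)\cup E_1\cup\dots\cup E_q.\tag{5}$$
By (F2), each such set is a connected union of children and vertices of the block of $A$. It contains every child that it touches, and the sets grow until they reach $A$.

Call the sets produced by (5) the *stages of $A$*. A singleton territory is its own only stage. Thus each $E_i$ in (5) is a stage, either of $A$ or of a child of $A$.

Let $E$ be a stage of a territory $A$ of colour $b$. Every edge leaving $E$ points outwards, and every $v\in N(E)$ has $A(v)\supseteq A$. This has two consequences.

**(S1)** A directed path that leaves $E$ at its first step has word $\preceq b\,w(A)$.

**(S2)** Vertices of $N(E)$ of the same colour lie in the same block. Indeed, their territories are nested and contain $E$, so (F2) applies.

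Let $j(E)$ be the sum of $\mu(D)$ over the children $D$ of $A$ contained in $E$. Then $j(A)=\mu(A)-1$. The set $E$ contains at least $j(E)$ blocks, and $\mu(E)\le j(E)+1$. By (F3) and (F4), $N^{t+1}[E]\setminus E$ therefore contains at most $c(t+1)+1$ sources. Applying Lemma 4(b) to $N[E]$, we obtain:

**(S3)** A family of pairwise non-touching connected sets, each touching $N[E]$ and containing a source outside $E$, has bounded size.

In particular, $q$ in (5) is bounded.

Call a vertex *remote from $E$* if no directed path of length at most $t$ reaches it from $E$. Remote vertices lie outside $N[E]$. Let $F(E)$ be the union of the components of $G-N[E]$ that contain a remote vertex.

**Lemma 10.** From $(G,\omega)$ alone, one can compute in polynomial time a family $\mathcal F$ that contains $F(E)$ for every stage $E$.

*Proof.* We prove two statements.

(a) $F(E)$ has boundedly many components.

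(b) Each component $H$ of $G-N[E]$ is a component of $G-N[E']$, where $E'$ is a union of boundedly many sets $\{y\}\cdot u$ with $y\in V$ and $|u|\le t$.

Enumerating all descriptions of this form then gives $\mathcal F$.

*Proof of (a).* By (S3), boundedly many components contain a source. In any other component of $F(E)$, choose a remote vertex. A directed path to it from a source passes through $N(E)$, so it is reached from $E$. Take a shortest directed path $v_0\dots v_\ell$ from $E$ to it. Then $\ell>t$, and $v_2,\dots,v_\ell$ lie in the component.

Suppose there are $ct$ such components. For $t$ of them the vertices $v_1$ have the same colour, so by (S2) they lie in one block. An edge from one of these vertices to a vertex $v_i$ with $i\ge3$, on any of the $t$ paths, would point to $v_i$ and shorten that path. So the paths $v_2\dots v_{t+1}$ are legs of the union of $E$ and these vertices $v_1$. This contradicts Lemma 4(a).

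*Proof of (b).* We first give each $x\in E$ a word $w_x$ such that

- $\{x\}\cdot w_x\subseteq E$, and
- every non-source $x\in E$ has an in-neighbour $x'\in E$ with $\omega(x)w_x\preceq w_{x'}$.

For a singleton stage, use the empty word. In (5), append $b$ to the words in $E_0$, keep the words in $E_1,\dots,E_q$, and give the remaining vertices the empty word. Both properties are preserved.

Choose $Y\subseteq E$ so that, for every $p\in N(H)$, some admissible walk from $Y$ ends in $N(p)$. The choice $Y=E$ works. Take $Y$ with $\sum_{y\in Y}\tau(y)$ least.

Let $E'$ be the set of ends of admissible walks. Then $E'\subseteq E$ and $N(H)\subseteq N[E']$, so $H$ is a component of $G-N[E']$. It remains to bound $|Y|$.

Replacing a non-source $y\in Y$ by its in-neighbour $y'$ would lower the sum, so the replacement fails for some $p_y\in N(H)$. Thus $y$ is critical with target $N(p_y)$.

If there were $tc^{t+1}$ non-sources in $Y$, Lemma 6 would give $t$ pairwise non-touching induced paths $Q_y$ in $E$. By criticality, the only neighbour of $p_y$ on these paths is the last vertex of $Q_y$. The last $t$ vertices of each path, reversed, would then be a leg of the union of $H$ and these vertices $p_y$. This contradicts Lemma 4(a).

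Next suppose $Y$ contains $t$ sources at pairwise distance more than $4t+3$. By minimality, each such $y$ has an admissible walk $Q_y$ to a neighbour of some $p_y\in N(H)$. Let $X$ be the union of $H$, these walks and these vertices $p_y$. It is connected.

Since $E$ is connected, it contains a path $Z_y\subseteq N^{2t+1}[y]$ from $y$ to a vertex at distance exactly $2t+1$ from $y$ in $G$. These paths are pairwise non-touching. Every vertex of $X$ that touches $Z_y$ lies in $Q_y\cup\{p_y\}\subseteq N^{t+1}[y]$. So the far end of $Z_y$ has distance at least $t$ from $X$ in $G[X\cup Z_y]$. This contradicts Lemma 4(b).

The sources in $Y$ are therefore covered by fewer than $t$ balls of radius $4t+3$, and (F4) bounds their number. ∎

### Replacing stages by other sets

Say that a connected set $X$ *passes* $(F,\theta)$ if
$$N(F)\subseteq N[X]\qquad\text{and}\qquad V\setminus F\subseteq X\cdot\theta.$$
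It *represents* a stage $E$ of $A$ if it passes $(F(E),\theta(A))$. A singleton stage represents itself, by (S1) and because $\{v\}\cdot\omega(v)=\{v\}$.

**Lemma 11.** In (5), suppose $X_i$ represents $E_i$ for $0\le i\le q$. Then $X=\bigcup_i(X_i\cdot b)$ is connected and represents $E$.

*Proof.* Write $F_i=F(E_i)$, $F=F(E)$ and $F^*=\bigcap_iF_i$. Since $E_i\subseteq E$, we have $F\subseteq F^*$.

*Connectivity.* Let $i\ge1$. The sets $E_0$ and $E_i$ are disjoint and no arc enters either, so $E_i\subseteq F_0$ and $E_0\subseteq F_i$. Some vertex $p$ of colour $b$ lies in $N(E_0)\cap N(E_i)$. Hence $p\in N(F_0)\cap N(F_i)$, and so $p$ lies in both $X_0\cdot b$ and $X_i\cdot b$. Thus $X$ is connected.

*The first condition.* We show that
$$N[F^*]\cap N[E]\subseteq N[X].\tag{6}$$
A vertex of $N(F^*)$ lies in some $N(F_i)\subseteq N[X]$. A vertex of $F^*\cap N[E]$ lies in no $N[E_i]$, so it has a neighbour $p\in(E_0\cdot b)\setminus E_0$. This $p$ lies in $N(F_0)$ and has colour $b$, so $p\in X$. This proves (6), and in particular $N(F)\subseteq N[X]$.

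*The second condition.* Since $X\cdot b=X$, it suffices to place each $v\notin F$ in a set $X\cdot u$ with $|u|\le t$ and $u\preceq b\,w(A)$. If $v\notin F_i$ for some $i$, this holds because $X_i$ represents $E_i$.

Otherwise $v\in F^*\setminus F$. Then $v$ lies outside $E$ and is not remote from $E$. Take a shortest directed path $v_0\dots v_\ell=v$ from $E$, so that $1\le\ell\le t$. The vertices $v_2,\dots,v_\ell$, if any, avoid $N[E]$, and so lie in $F^*$. Hence $v_1\in N[F^*]\cap N[E]$, and (6) gives $v_1\in N[X]$. Now (S1) supplies the required word. ∎

### The algorithm

A *record* is a triple $(X,a,j)$ with $X$ connected and $m(G[X],\omega,a)\le j$. Each $(\{v\},\omega(v),0)$ is a record.

Given records $(X_i,a_i,j_i)$ for $0\le i\le q$ and a colour $b$, suppose $X=\bigcup_i(X_i\cdot b)$ is connected. Then by (2),
$$\Bigl(X,\ b,\ \sum_i j_i+|\{i:a_i\ne b\}|\Bigr)\tag{7}$$
is a record.

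Keep a table with one cell for each tuple $(F,\theta,a,j)$, where $F\in\mathcal F$, $\theta$ is a set of words of length at most $t$, $a\in C$ and $0\le j<|V|$. A record $(X,a,j)$ *fits* this cell if $X$ passes $(F,\theta)$.

1. Put each singleton record into every empty cell that it fits.
2. Apply (7) to every colour and every tuple of stored records, with $q$ at most the bound for (5). Put each result into every empty cell that it fits. Repeat until the table stops changing.
3. For each $d'\in C$, output the least value of $j+\mathbf 1_{a\ne d'}$ over the stored records $(V,a,j)$.

The table has polynomial size, the tuples have bounded length, and each round except the last fills a cell. So the running time is polynomial. Every stored triple is a record, so no output is too small.

By induction along (5), the cell $(F(E),\theta(A),b,j(E))$ is filled for every stage $E$ of every territory $A$, where $b$ is the colour of $A$. Indeed, by Lemma 11, combining the records stored for $E_0,\dots,E_q$ gives a set that represents $E$. The cost in (7) is exactly $j(E)$, because each child $D$ has $j(D)=\mu(D)-1$ and, by (F2), a colour other than $b$.

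For $E=V$ we have $F(V)=\emptyset$, and $\theta(V)$ contains only the empty word. The only set passing this pair is $V$. So the record $(V,d,\mu(V)-1)$ is stored, for every colour $d$ that ends a shortest schedule. By Lemma 5, all outputs are correct. ∎

## 6. The number of colours must be bounded

With unboundedly many colours, Free-Flood-It is NP-hard on caterpillars [5], which are $3$-slim. So Theorem 2 needs the bound on $c$ unless P = NP. Theorem 1 needs it too.

**Proposition 12.** For all $k$ and $r$, there are a properly coloured $5$-slim graph and a colour $d$ for which no optimal spanning tree is a $(k,r)$-tree.

*Proof.* Take $\ell>\max(k,r,1)$. A *gadget* consists of a path $x_{-\ell}\dots x_\ell$, a *hub* $p$ adjacent to the whole path, and a pendant vertex $p'$ attached to $x_\ell$. Its colour classes are
$$\{x_0\},\ \{x_{\pm1}\},\ \dots,\ \{x_{\pm\ell}\},\ \{p,p'\}.$$
Take $\ell$ gadgets with disjoint colour sets, and join the hub of each to the vertex $x_0$ of the next.

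An induced-minor model of $S_5$ would give an asteroidal set of five non-pendant vertices, one from the last two branch sets of each arm. Three of them lie in distinct gadgets, or three lie on the path of one gadget. In either case, the closed neighbourhood of the middle one separates the other two. So the graph is $5$-slim.

The displayed order gives a schedule with one block per colour. Let $d$ be its last colour. By Lemma 5, an optimal spanning tree $T$ also has a schedule with one block per colour. In each gadget, $\{x_{\pm\ell}\}$ must precede $\{p,p'\}$, so $T$ joins $x_{-\ell}$ to $x_\ell$ without using $p$. Hence $T$ contains the path of every gadget.

The path in $T$ from the first $x_0$ to the last hub passes through every $x_0$, and it misses one half of each gadget path. So $\ell$ distinct branches of depth at least $\ell$ hang from it. A subtree within distance $r$ of every vertex has a leaf in each of these branches, and hence more than $k$ leaves. ∎

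## References

1. K. Meeks and A. Scott, Spanning trees and the complexity of flood-filling games, *Theory Comput. Syst.* 54 (2014); arXiv:1203.2538.
2. K. Meeks and A. Scott, The complexity of Free-Flood-It on $2\times n$ boards, *Theoret. Comput. Sci.* 500 (2013); arXiv:1101.5518.
3. C. Rosenke and M. Scheibner, Fanciful Figurines flip Free Flood-It – Polynomial-time miniature painting on co-gem-free graphs, arXiv:2602.00690.
4. M. Darmüntzel, C. Rosenke and M. Scheibner, Flood-It with Jewelry – Characterizing the game complexity for cograph generalizations, arXiv:2606.23837.
5. H. Fukui, Y. Otachi, R. Uehara, T. Uno and Y. Uno, On complexity of flooding games on graphs with interval representations, arXiv:1206.6201.
6. R. Belmonte, M. Khosravian Ghadikolaei, M. Kiyomi, M. Lampis and Y. Otachi, How bad is the freedom to Flood-It?, *J. Graph Algorithms Appl.* 23 (2019), 111–134.
7. Y. Zhou, Three-color Free-Flood-It on fixed-height grids is polynomial-time solvable, arXiv:2609.37118.
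8. W.-K. Hon, T. Kloks, F.-H. Liu, H.-H. Liu and H.-L. Wang, Flood-it on AT-free graphs, arXiv:1511.01806.
9. A. Lagoutte, M. Noual and E. Thierry, Flooding games on graphs, *Discrete Appl. Math.* 164 (2014).
10. M. Fellows, U. Souza, F. Protti and M. Dantas da Silva, Tractability and hardness of flood-filling games on trees, *Theoret. Comput. Sci.* 576 (2015).
11. I. Simon, Piecewise testable events, in *Automata Theory and Formal Languages*, LNCS 33, 1975.
12. V. Bouchitté and I. Todinca, Treewidth and minimum fill-in: grouping the minimal separators, *SIAM J. Comput.* 31 (2001).
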